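# Unitary $2S$–$1D$ mixing of the excited $1^-$ charm-strange mesons

Claude

*Autonomous unpublished manuscript*

## Abstract

The $D^*_{s1}(2700)$ and $D^*_{s1}(2860)$ are usually described as orthogonal $2^3S_1$–$1^3D_1$ mixtures, with a fitted angle and, most recently, a free strong phase. Since their widths are as large as their separation, such a scheme is in general not unitary. We solve the mixing problem for a unitary two-level amplitude with energy-dependent widths. For any decay vertices, we prove that one real parameter fixes both admixtures and both phases, as long as the mixing angles are below $31.7^\circ$. For the leading heavy-quark vertices and the central experimental values, the solution is unique in the whole range up to $30^\circ$. Its admixtures are almost purely imaginary, with angles $6.6^\circ$ and $10.0^\circ$. For the $D^*_{s1}(2860)$ it gives $\mathcal B(D^*K)/\mathcal B(DK)=0.33^{+0.15}_{-0.10}$, where a real rotation gives $0.24$. It also predicts that the interference phases of the two resonances in $D^*K$ and $DK$ differ by $(217\pm10)^\circ$, whereas real mixing allows only $0^\circ$ or $180^\circ$. These errors are experimental; a common $\mp20\%$ correction to the $D^*$ vertices moves the ratio to $0.15$ or $0.70$. We also correct an interference sign in the latest effective-theory analysis.

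## 1 Introduction

Two excited charm-strange mesons with $J^P=1^-$ have been observed, the $D^*_{s1}(2700)$ [1–3] and the $D^*_{s1}(2860)$ [4]. We label them $a$ and $b$. Their parameters are collected in Tab. 1, together with those of the $2^1S_0$ candidate $D_{s0}(2590)$ [5].

**Tab. 1.** Experimental masses and widths in MeV, with errors added in quadrature.

| Resonance | Mass | Width | $J^P$ | Ref. |
|---|---|---|---|---|
| $a=D^*_{s1}(2700)$ | $2709\pm5$ | $116\pm14$ | $1^-$ | [3] |
| $b=D^*_{s1}(2860)$ | $2859\pm27$ | $159\pm80$ | $1^-$ | [4] |
| $D_{s0}(2590)$ | $2591\pm9$ | $89\pm20$ | $0^-$ | [5] |

With $R_n\equiv\mathcal B(n\to D^*K)/\mathcal B(n\to DK)$, the BaBar measurement [2] is

$$R_a=0.91\pm0.18 .\tag{1}$$

The BaBar ratio at 2.86 GeV does not separate spin 1 from spin 3, so $R_b$ remains a quantity to be predicted.

The value (1) agrees with heavy quark symmetry for a pure $2^3S_1$ state [6], while quark models usually need some $2^3S_1$–$1^3D_1$ mixing [7, 8]. Using Bethe–Salpeter (BS) wave functions, Li *et al.* [9] fitted a real angle $(8.7^{+3.9}_{-3.2})^\circ$ and predicted $R_b=0.62^{+0.22}_{-0.12}$.

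The closest recent work is that of Yu and Geng [10], in heavy meson effective theory. They added spin-symmetry-breaking vertex corrections and a free strong phase, and scanned angles up to $30^\circ$. Their fit includes the $D_{s0}(2590)$ width and has its minimum at the edge of this range. It gives $R_b=0.911$ with the interval $[0.509,1.190]$, against $0.242$ without mixing, and leaves the phase almost undetermined.

All these schemes take the two states to be orthogonal. Overlapping resonances with common decay channels are in general not orthogonal, as shown by Bell and Steinberger [11]. The resulting complex mixing has been studied for scalar mesons by Törnqvist [12] and for the $D_{s1}(2460)$–$D_{s1}(2536)$ pair by Wu and Zhao [13]. Its effect on pole residues was stressed again in Ref. [14].

In this work we apply that idea to the two vector mesons as an inverse problem, starting from the measured poles. The new results are the uniqueness statements in Secs. 2.3 and 3.2 and the predictions that follow from them. We keep the vertices, channels and vector-meson data of Ref. [10], so that the two calculations can be compared directly.

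Section 2 contains the formalism, Sec. 3 the numerical results and comparisons, and Sec. 4 a summary.

## 2 Theoretical calculations

We first give the decay vertices, then derive the mixing equations, and finally show that these leave no free phase.

### 2.1 Decay vertices

The indices $i=1,2$ denote the bare $2^3S_1$ and $1^3D_1$ states. Their amplitudes into a channel $c$ are $g_iw_{ic}(E)$, with $g_i>0$, normalized so that the square is a width. We keep the channels $DK$, $D^*K$, $D_s\eta$ and $D_s^*\eta$, and write $DP$ or $D^*P$ for the two types.

In the heavy quark limit the angular momentum $j$ of the light degrees of freedom is conserved [15]. It equals $1/2$ for state 1 and $3/2$ for state 2. The $P$-wave final states with $J=1$ have two orthonormal bases, $\{DP,D^*P\}$ and $\{j=\frac12,j=\frac32\}$, related by

$$|\tfrac12\rangle=\sqrt{\tfrac13}\,|DP\rangle+\sqrt{\tfrac23}\,|D^*P\rangle,\qquad 
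|\tfrac32\rangle=\sqrt{\tfrac23}\,|DP\rangle-\sqrt{\tfrac13}\,|D^*P\rangle. \tag{2}$$

Combining these signs with the leading-order widths in Table 2 of Ref. [10] gives

$$(w_1,w_2)_{DP}=\sqrt{\frac{Np^3}{6}}\left(1,\ \sqrt{\tfrac83}\,\frac{\omega}{\Lambda_\chi}\right),\qquad
(w_1,w_2)_{D^*P}=(1+\epsilon)\sqrt{\frac{Np^3}{3}}\left(1,\ -\sqrt{\tfrac23}\,\frac{\omega}{\Lambda_\chi}\right). \tag{3}$$

Here $p$ and $\omega$ are the momentum and energy of the light meson, $M_f$ is the final heavy meson mass, and $N=CM_f/(\pi f_P^2E)$. The flavor factor is $C=2$ for the charge-summed kaon modes and $C=2/3$ for the $\eta$ modes. The parameter $\epsilon$ models a $1/m_c$ correction and is zero unless stated otherwise.

The interference terms $w_{1c}w_{2c}$ have opposite signs in $DP$ and $D^*P$. This follows from the orthogonality of the two states in Eq. (2), and no phase convention can change it. The BS widths of Ref. [9] show this pattern.

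In Eq. (38) of Ref. [10], however, the two terms have the same sign, and that expression reproduces the quoted best-fit value $R_a=0.98$. With the sign of Eq. (3), the same parameters give $R_a=1.30$ or $0.60$, depending on the sign of the angle.

### 2.2 Unitary mixing equations

We assume that the $K$ matrix is saturated by the two bare states. Their mass matrix $M_{ij}$ is real and symmetric by time reversal invariance. Define

$$A_{ij}=\frac{M_{ij}}{g_ig_j},\qquad B=\mathrm{diag}(g_1^{-2},g_2^{-2}),\qquad \rho_{ij}(E)=\sum_c w_{ic}w_{jc}.$$

Then $K=\frac12w^T(A-EB)^{-1}w$ is real and symmetric, and the unitary $S$ matrix is

$$S=\frac{1+iK}{1-iK}=1+i\,w^T\mathcal N^{-1}w,\qquad \mathcal N(E)=A-EB-\frac i2\rho(E). \tag{4}$$

The resonances are the zeros $E_n=M_n-i\Gamma_n/2$ of $\det\mathcal N$. Refs. [9, 10] use the vertices only at $M_a$ and $M_b$. We use the same information, and take $\rho(E)$ to be the linear function through $\rho(M_a)$ and $\rho(M_b)$, with slope $\rho'$.

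Write the null vectors of $\mathcal N(E_a)$ and $\mathcal N(E_b)$ as $u_a=(1,t_a)^T$ and $u_b=(t_b,1)^T$. The physical states are

$$|a\rangle\propto|2^3S_1\rangle+\tau_a|1^3D_1\rangle,\qquad |b\rangle\propto\tau_b|2^3S_1\rangle+|1^3D_1\rangle,\qquad \tau_a=\frac{g_1}{g_2}t_a,\quad \tau_b=\frac{g_2}{g_1}t_b. \tag{5}$$

We define the mixing angles by $\tan\theta_n=|\tau_n|$. The scheme of Ref. [9] corresponds to real $\tau_b=-\tau_a$, and that of Ref. [10] to $\tau_b=-\tau_a^*$.

The decay amplitudes are $\mathcal A_{nc}=\sum_i u_{ni}w_{ic}(M_n)$, so that $R_n=|\mathcal A_{n,D^*K}/\mathcal A_{n,DK}|^2$. The imaginary part of $u_n^\dagger\mathcal N(E_n)u_n=0$ gives

$$\Gamma_a(1+|\tau_a|^2)=g_1^2Q_a,\qquad \Gamma_b(1+|\tau_b|^2)=g_2^2Q_b,\qquad Q_n\equiv u_n^\dagger\rho(M_n)u_n=\sum_c|\mathcal A_{nc}|^2 . \tag{6}$$

Thus the partial widths of each normalized state add up to its total width.

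The usual schemes impose Eq. (6), but unitarity requires more. If $u_a$ is real, the imaginary part of $\mathcal N(E_a)u_a=0$ reads $\rho(M_a)u_a=\Gamma_aBu_a$. An orthogonal partner has $u_b^TBu_a=0$, and hence $u_b^T\rho(M_a)u_a=0$. A real rotation is therefore allowed only if the decay amplitudes of the two states are orthogonal in channel space. Their normalized overlap at $M_a$ is $0.44$ for the unmixed states. For the kaon modes at the best fit of Ref. [10], it exceeds $0.99$.

To impose the full conditions, we write

$$\mathcal N(E_a)=\begin{pmatrix}x&n_a\\ n_a&X\end{pmatrix},\qquad 
\mathcal N(E_b)=\begin{pmatrix}Y&n_b\\ n_b&y\end{pmatrix},\qquad \delta=E_b-E_a .$$

Since $B$ is diagonal, the off-diagonal entries contain a single real unknown $\nu$:

$$n_a=\nu-\tfrac i2\rho_{12}(M_a),\qquad n_b=n_a-\tfrac i2\,\delta\,\rho'_{12}. \tag{7}$$

Both determinants vanish, so

$$x=\frac{n_a^2}{X},\qquad y=\frac{n_b^2}{Y},\qquad t_a=-\frac{n_a}{X},\qquad t_b=-\frac{n_b}{Y}. \tag{8}$$

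The reality of $A_{11}$ and $A_{22}$ requires

$$g_1^{-2}=\frac{\rho_{11}(M_a)+2\,\mathrm{Im}\,x}{\Gamma_a},\qquad g_2^{-2}=\frac{\rho_{22}(M_b)+2\,\mathrm{Im}\,y}{\Gamma_b}. \tag{9}$$

Finally, $\mathcal N(E_a)-\mathcal N(E_b)=\delta\,(B+\frac i2\rho')$ gives

$$X=y+\delta\left(g_2^{-2}+\tfrac i2\rho'_{22}\right),\qquad Y=x-\delta\left(g_1^{-2}+\tfrac i2\rho'_{11}\right). \tag{10}$$

Conversely, any solution of Eqs. (7)–(10) with $g_i^{-2}>0$ defines a real matrix $A$, and hence a unitary amplitude with the prescribed poles.

Because $\rho_{12}\neq0$ at both masses, $n_a$ and $n_b$ cannot vanish. Neither resonance can be a pure $2^3S_1$ or $1^3D_1$ state, whatever the mass matrix is.

### 2.3 Absence of a free phase

A linear function $\ell(E)$ with real coefficients is fixed by its value at one non-real point:

$$\ell(E_b)=\frac{(E_b-E_a^*)\,\ell(E_a)-(E_b-E_a)\,\ell(E_a)^*}{E_a-E_a^*}.$$

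It follows that $|\ell(E_b)|\le L_a|\ell(E_a)|$, and similarly $|\ell(E_a)|\le L_b|\ell(E_b)|$, where

$$L_n=\frac{|E_b-E_a|+|E_b-E_a^*|}{\Gamma_n}.$$

Consider two solutions with the same poles and the same functions $w_{ic}$. Mark the second with a bar, let $\Delta$ denote the difference, and put $h=\nu-\bar\nu$. The terms containing $\rho$ cancel in $\Delta\mathcal N$, so $\Delta\mathcal N_{11}$ and $\Delta\mathcal N_{22}$ are real linear functions. Therefore

$$|\Delta Y|\le L_a|\Delta x|,\qquad |\Delta X|\le L_b|\Delta y|. \tag{11}$$

From Eq. (8) and $\Delta n_a=\Delta n_b=h$ we have the identities

$$\Delta x=-h(t_a+\bar t_a)-t_a\bar t_a\,\Delta X,\qquad \Delta y=-h(t_b+\bar t_b)-t_b\bar t_b\,\Delta Y. \tag{12}$$

Now set $h=0$. The couplings cancel in the product $t_at_b=\tau_a\tau_b$, so Eqs. (11) and (12) give

$$|\Delta X|\le L_aL_b\,|\tau_a\tau_b|\,|\bar\tau_a\bar\tau_b|\,|\Delta X| .$$

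If the coefficient on the right is below one, then $\Delta X=0$. In turn $\Delta x$, $\Delta Y$ and $\Delta y$ vanish, and the two solutions coincide. This proves the following statement.

> For given poles, vertex functions and real $\nu$, there is at most one unitary solution with
> $$\tan\theta_a\tan\theta_b<\kappa\equiv\frac{\sqrt{\Gamma_a\Gamma_b}}{|E_b-E_a|+|E_b-E_a^*|}. \tag{13}$$

In this range $\nu$ fixes both couplings, both angles and both phases. The proof does not use the form of $\rho(E)$. It holds for BS or quark-model vertices, for any number of channels, without the linear interpolation, and with any given dispersive part added to $-\frac i2\rho$.

The central values in Tab. 1 give $L_a=3.06$, $L_b=2.23$ and $\kappa=0.383$. Condition (13) then covers all angles below $31.7^\circ$, which includes the range of the main scan in Ref. [10].

## 3 Numerical results and discussions

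We take $f_K=155.7$ MeV, $f_\eta=169.3$ MeV and $\Lambda_\chi=1$ GeV [10]. We identify the masses and widths in Tab. 1 with pole parameters, and Eq. (1) with the ratio of partial widths. As in Refs. [9, 10], the four channels are assumed to saturate the widths.

The vertex products are listed in Tab. 2. The kaon entries agree in magnitude with the coefficients in Eqs. (38) and (41) of Ref. [10]. Below, dimensionful quantities are in MeV.

**Tab. 2.** The products $w_{ic}w_{jc}$ from Eq. (3) at $\epsilon=0$.

| Mode | $11$ at $M_a$ | $12$ at $M_a$ | $22$ at $M_a$ | $11$ at $M_b$ | $12$ at $M_b$ | $22$ at $M_b$ |
|---|---|---|---|---|---|---|
| $DK$ | 563 | 695 | 859 | 1006 | 1418 | 1997 |
| $D^*K$ | 512 | −274 | 147 | 1233 | −772 | 483 |
| $D_s\eta$ | 70 | 80 | 90 | 174 | 228 | 300 |
| $D_s^*\eta$ | 18 | −8 | 4 | 154 | −88 | 50 |
| Sum $\rho_{ij}$ | 1163 | 493 | 1100 | 2567 | 786 | 2830 |

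Thus $\delta=150-21.5i$ and $\frac12(\rho'_{11},\rho'_{12},\rho'_{22})=(4.68,\,0.977,\,5.767)$. The two ratios are

$$R_a=\frac{512-548\,\mathrm{Re}\,t_a+147|t_a|^2}{563+1390\,\mathrm{Re}\,t_a+859|t_a|^2},\qquad 
R_b=\frac{483-1544\,\mathrm{Re}\,t_b+1233|t_b|^2}{1997+2836\,\mathrm{Re}\,t_b+1006|t_b|^2}. \tag{14}$$

### 3.1 Mixing and decay properties

Equations (7)–(10) can be solved by hand with a few substitutions, starting from $x=y=0$. The condition $R_a=0.91$ is met at $\nu=49$, where

$$\begin{aligned}
n_a&=49-246.5i,& X&=2858+472i,& x&=-21.2-4.9i,& g_1^{-2}&=9.94,\\
n_b&=28-393i,& Y&=-1613-493i,& y&=90.9-14.2i,& g_2^{-2}&=17.62 .
\end{aligned}\tag{15}$$

These values give $t_a=-0.003+0.087i$ and $t_b=-0.052-0.228i$. The couplings are $g_1=0.317$ and $g_2=0.238$, and the mass matrix is $(M_{11},M_{12},M_{22})=(2734,\,8,\,2890)$. The admixtures are

$$\tau_a=-0.004+0.115i,\qquad \tau_b=-0.039-0.171i,\qquad \theta_a=6.6^\circ,\quad\theta_b=10.0^\circ. \tag{16}$$

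The mixing thus comes mainly from the common decay channels. The imaginary parts of $\tau_a$ and $\tau_b$ have opposite signs, whereas the ansatz $\tau_b=-\tau_a^*$ makes them equal. No choice of the strong phase in Ref. [10] reproduces this solution.

In the order $DK$, $D^*K$, $D_s\eta$, $D_s^*\eta$, the partial widths are $56.1$, $51.1$, $7.0$, $1.8$ for the $D^*_{s1}(2700)$ and $104.8$, $34.7$, $15.7$, $3.7$ for the $D^*_{s1}(2860)$. Hence $R_b=0.33$. A real rotation fitted to the same input has a vanishing angle and gives $R_b=0.24$, so unitarity raises the ratio by 37%.

The solution also predicts the phase

$$\Phi=\arg\frac{\mathcal A_{b,D^*K}\,\mathcal A_{a,DK}}{\mathcal A_{b,DK}\,\mathcal A_{a,D^*K}}. \tag{17}$$

This is the difference between the $b$–$a$ interference phases in the $D^*K$ and $DK$ final states of one production process. The production couplings and all phase conventions cancel in it. Real mixing gives $0^\circ$ or $180^\circ$, while Eq. (15) gives $217^\circ$.

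### 3.2 Uniqueness of the solution

Section 2.3 leaves open the possibility that a different $\nu$ also gives $R_a=0.91$. We now exclude this for the central inputs and $\epsilon=0$.

Let the barred solution be Eq. (15), so that $|\bar t_a|<0.09$ and $|\bar t_b|<0.24$. Let the unbarred one be any solution with $R_a=0.91$ and $\theta_a,\theta_b\le30^\circ$, that is, $|\tau_n|^2\le\frac13$. Suppose that $h\ne0$.

*(i) Bounds on the couplings.* By Eq. (14), both $t_a$ and $\bar t_a$ lie on the circle

$$634.7|t|^2+1812.9\,\mathrm{Re}\,t+0.33=0,$$

which has center $-1.428$ and radius $1.428$. On this circle $Q_a=1162.8+755|t_a|^2>1162$. For any $t_b$ we have $Q_b\ge2830-786^2/2567>2589$. Equation (6) then gives $g_1^2<0.134$ and $g_2^2<0.082$.

*(ii) Bounds on $t_a$ and $t_b$.* Equation (6) also gives

$$\frac{Q_a}{|t_a|^2}=\frac{\Gamma_a(1+|\tau_a|^{-2})}{g_2^2}>5658,\qquad \frac{Q_b}{|t_b|^2}=\frac{\Gamma_b(1+|\tau_b|^{-2})}{g_1^2}>4746 .$$

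On the other hand, $Q_a\le1163+986|t_a|+1100|t_a|^2$ and $Q_b\le2830+1572|t_b|+2567|t_b|^2$. Hence $|t_a|<0.63$ and $|t_b|<1.56$.

*(iii) The phase of $X$.* Applying $\mathcal N(E_a)-\mathcal N(E_b)$ to $u_b$ and taking the second component, we find

$$g_2^2X=\frac{\delta}{1-\tau_a\tau_b}\left[1+5.767\,i\,g_2^2+0.977\,i\,g_1g_2\tau_b\right].$$

The last two terms in the bracket have moduli below $0.473$ and $0.06$, so its phase lies between $-4^\circ$ and $29^\circ$. Also $\arg\delta=-8.2^\circ$ and $|\arg(1-\tau_a\tau_b)|\le\arcsin\frac13<19.5^\circ$. Therefore $|\arg X|<41^\circ$.

*(iv) The direction of $t_a-\bar t_a$.* Equations (11) and (12), with $|t_at_b|\le\frac13$, give

$$|\Delta X|\le L_b\left(|t_b|+|\bar t_b|\right)|h|+L_aL_b|\bar t_b|\left[\left(\tfrac13+|t_b\bar t_a|\right)|h|+\tfrac13|\bar t_a||\Delta X|\right].$$

Inserting the bounds above, we obtain $|\Delta X|<5.1|h|$ and $|\bar t_a\Delta X|<0.46|h|$. From Eq. (8),

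$$t_a-\bar t_a=-\frac{h+\bar t_a\Delta X}{X}.$$

Since $h$ is real, this difference is nonzero and lies within $41^\circ+\arcsin0.46<69^\circ$ of the real axis.

*(v) The contradiction.* Seen from the center of the circle in (i), the points $t_a$ and $\bar t_a$ have polar angles of modulus below $26.2^\circ$ and $3.7^\circ$. A chord is tilted from the imaginary axis by the mean of the polar angles of its ends, here by less than $15^\circ$. So $t_a-\bar t_a$ makes more than $75^\circ$ with the real axis, which contradicts (iv).

Thus $h=0$. Since $\frac13<\kappa$, Sec. 2.3 shows that the two solutions coincide.

> For the leading-order vertices and the central data, Eq. (16) is the only unitary solution with both mixing angles at most $30^\circ$.

### 3.3 Uncertainties

In Tab. 3 we change one input at a time. When $M_b$ is changed, the entries of Tab. 2 are continued linearly. Each row can be checked by substitution in Eqs. (7)–(10). The argument of Sec. 3.2 has been carried out only for the first row.

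**Tab. 3.** Solutions of the mixing equations for varied input.

| Input | $\nu$ | $X$ | $-Y$ | $t_b$ | $R_b$ | $\Phi$ |
|---|---|---|---|---|---|---|
| central | 49 | $2858+472i$ | $1613+493i$ | $-0.052-0.228i$ | 0.33 | $217^\circ$ |
| $R_a=0.73$ | −131 | $2688+420i$ | $1684+451i$ | $-0.142-0.195i$ | 0.47 | $211^\circ$ |
| $R_a=1.09$ | 209 | $3011+528i$ | $1532+531i$ | $0.030-0.267i$ | 0.24 | $224^\circ$ |
| $\Gamma_a=102$ | 38 | $2892+350i$ | $1853+383i$ | $-0.037-0.204i$ | 0.31 | $214^\circ$ |
| $\Gamma_a=130$ | 60 | $2825+594i$ | $1417+580i$ | $-0.069-0.249i$ | 0.36 | $219^\circ$ |
| $\Gamma_b=79$ | 75 | $5329+1514i$ | $1419+890i$ | $-0.077-0.228i$ | 0.37 | $212^\circ$ |
| $\Gamma_b=239$ | 25 | $2190+127i$ | $1809+94i$ | $-0.031-0.216i$ | 0.30 | $218^\circ$ |
| $M_b=2832$ | 52 | $2154+362i$ | $1347+370i$ | $-0.048-0.259i$ | 0.33 | $224^\circ$ |
| $M_b=2886$ | 46 | $3669+583i$ | $1881+618i$ | $-0.054-0.205i$ | 0.34 | $212^\circ$ |
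| $\epsilon=-0.2$ | 534 | $3605+734i$ | $1054+498i$ | $0.185-0.607i$ | 0.15 | $267^\circ$ |
| $\epsilon=+0.2$ | −284 | $2901+499i$ | $1995+587i$ | $-0.160-0.055i$ | 0.70 | $191^\circ$ |

Adding the experimental variations in quadrature, we obtain at leading order

$$R_b=0.33^{+0.15}_{-0.10},\qquad \Phi=(217\pm10)^\circ. \tag{18}$$

Both results depend only weakly on the poorly known $\Gamma_b$.

The last two rows show that vertex corrections are the largest uncertainty, and unitarity does not remove it. For $\epsilon=+0.2$ the overlap $\rho_{12}$ is reduced, both angles are near $8^\circ$, and $R_b$ is close to the BS result [9].

The value $\epsilon=-0.2$ has the sign and size found for the $D^*_{s2}(2573)$ in Ref. [10]. Here unitarity matters most: a real rotation obeying Eq. (6) has $t_b=0.40$ and $R_b=0.01$, compared with our $0.15$. Since $\Phi$ changes by $76^\circ$ between the two rows, measuring it would constrain the vertex correction independently of $R_b$.

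### 3.4 Large mixing and comparison with other works

The fit of Ref. [10] enlarges $\Gamma[D_{s0}(2590)]$ by moving toward a weakly coupled $1^3D_1$ state, with $g_2=0.071$. The limit $g_2\to0$ of this mechanism can be solved in closed form.

Let $E_0=2584.75$ be the zero of the linear function $\rho_{11}(E)$. Put $e=E-E_0$, $m_i=M_{ii}-E_0$ and $\lambda=g_1^2\rho'_{11}/2$. The pole condition becomes the polynomial identity

$$[m_1-(1+i\lambda)e]\,(m_2-e)-M_{12}^2=(1+i\lambda)(e-e_a)(e-e_b). \tag{19}$$

The constant term must be real, so $\lambda=-\mathrm{Im}(e_ae_b)/\mathrm{Re}(e_ae_b)=0.875$. The linear term then fixes $m_1$ and $m_2$, and the constant term fixes $M_{12}$:

$$g_1^2=0.187,\qquad M_{11}=2862,\qquad M_{22}=2826,\qquad |M_{12}|=122. \tag{20}$$

This solution has $R_a=0.91$, $R_b=1.23$ and $\Phi=0$. Its angles are $\theta_a=43^\circ$ and $\theta_b=35^\circ$, consistent with Sec. 3.2, and its bare $2^3S_1$ level lies above the $1^3D_1$ level.

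With $\Gamma[D_{s0}(2590)\to D^*K]=200.3\,g_1^2$ [10], Eq. (20) gives 37 MeV and Eq. (15) gives 20 MeV. Neither explains the measured $89\pm20$ MeV.

The two solutions can also be separated in $B$ decays, which were proposed as a probe of this mixing in Ref. [7]. In the heavy quark limit the weak current creates only the $2^3S_1$ component. For Eq. (20) the resonant amplitude is then proportional to $(M_{22}-E)/[(E-E_a)(E-E_b)]$, which vanishes near 2.83 GeV in both $DK$ and $D^*K$. The recent LHCb analysis of $B^0\to D^{*-}D^0K^+$ [16] includes both vector states and is a natural place for this test. We have not used those data here.

Our results are compared with the earlier ones in Tab. 4. The three intervals for $R_b$ rest on different assumptions about the vertices, so their sizes are not directly comparable.

**Tab. 4.** Comparison of the mixing schemes.

| | This work, $\epsilon=0$ | Ref. [9] | Ref. [10] |
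|---|---|---|---|
| Unitarity of the mixing | imposed | not imposed | not imposed |
| $\theta_a,\ \theta_b$ | $6.6^\circ,\ 10.0^\circ$ | $8.7^\circ,\ 8.7^\circ$ | $30^\circ,\ 30^\circ$ |
| Phases of $\tau_a,\ \tau_b$ | derived: $92^\circ,\ -103^\circ$ | taken real | one free parameter |
| $R_b$ | $0.33^{+0.15}_{-0.10}$ | $0.62^{+0.22}_{-0.12}$ | $0.91^{+0.28}_{-0.40}$ |
| $\Phi$ | $(217\pm10)^\circ$ | $180^\circ$ | $0^\circ$ at the best fit |

## 4 Summary

We have treated the $2^3S_1$–$1^3D_1$ mixing of the $D^*_{s1}(2700)$ and $D^*_{s1}(2860)$ with a unitary two-level amplitude. In the range (13), and for any decay vertices, one real parameter determines the couplings, the mixing angles and the phases. A strong phase is therefore not an additional freedom.

For the leading heavy-quark vertices and the central data, the solution is unique up to $30^\circ$, and its admixtures are almost purely imaginary. It predicts $R_b=0.33^{+0.15}_{-0.10}$ and $\Phi=(217\pm10)^\circ$, a phase that no real mixing scheme can give.

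These numbers neglect nonresonant channel coupling, the energy dependence of the dispersive mass shifts, and modes such as $DK^*$. They also rely on identifying the published Breit–Wigner parameters and yields with pole quantities. The $1/m_c$ vertex corrections remain undetermined, and the large $D_{s0}(2590)$ width remains unexplained. A joint amplitude analysis of $DK$ and $D^*K$ would measure $R_b$ and $\Phi$ together, and so fix a common vertex correction and test the scheme. The same equations apply to the excited $1^-$ charm mesons once their pole positions are settled.
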